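\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{introvertical}{Theorem~\ref{Thm:Vertical}}
\newtheorem*{intronormal}{Theorem~\ref{Thm:Normal}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\calB}{\mathcal{B}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\Lk}{\operatorname{Lk}}

\title[Straight loops]{Straight loops in taut ideal triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schleimer and Segerman showed that neither vertical nor normal loops in a
taut ideal triangulation can be null-homotopic. We give one short proof of
both results. Such loops run straight through a square complex dual to the
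triangulation, and an angle count shows that a straight loop bounds no disk.
\end{abstract}

\maketitle

\section{Introduction}

Lackenby~\cite{Lackenby00a} introduced taut ideal triangulations as a
combinatorial counterpart of taut foliations. Novikov's work~\cite{Novikov65}
shows that closed transversals to a taut foliation are essential, and that
its leaves are $\pi_1$--injective. Schleimer and
Segerman~\cite[Theorems~3.2 and~5.1]{SS20} proved the two corresponding
statements for triangulations. In both, $M$ is a three-manifold with a taut
ideal triangulation $\calT$, and $\calB$ is the branched surface formed by
the faces of $\calT$.

\begin{introvertical}
No loop that is vertical with respect to $\calB$ is null-homotopic in $M$.
\end{introvertical}

\begin{intronormal}
No loop that is normal with respect to $\calB$ is null-homotopic in $M$.
\end{intronormal}

The second is the main result of~\cite{SS20}, and its proof there is much
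the harder of the two. In this note we obtain both from the same count.

We cut the spine dual to $\calT$ along $\calB$. This divides it into squares,
one for each edge of each tetrahedron. If that edge has dihedral angle
$\theta$, then we give the corners of its square the angles
\[
\theta, \qquad \pi/2, \qquad \pi - \theta, \qquad \pi/2.
\]
The resulting complex is non-positively curved. Vertical and normal loops
can both be placed in its one-skeleton, where they make an angle of at least
$\pi$ at every vertex. By van Kampen's lemma and Euler's formula, such a loop
is essential. We quote no other results.

\subsection*{Previous work}
Schleimer and Segerman pull $\calB$ back to a train track in a disk and add
up the indices of its regions. This needs a loop transverse to $\calB$. So,
given a normal loop, they co-orient $\calB$ in a double cover, push the loop
upwards, and sort the resulting arcs into six types. Two kinds of boundary
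bigon then appear. They remove one kind by moving the loop, and offset the
other against negative index found by an induction along the boundary. Our
count is a relative of theirs. However, as our loop lies in the one-skeleton
of a two-complex, none of these further steps is needed. For
$\pi_1$--injectivity in the setting of laminations, see Gabai and
Oertel~\cite{GabaiOertel89}.

The tools we use are standard. The curvature condition is the weight test of
Gersten~\cite{Gersten87} and Pride~\cite{Pride88}, and the count is a case of
the combinatorial Gauss--Bonnet theorem~\cite[Theorem~4.6]{MW02}.
Proposition~\ref{Prop:Straight} is not new in substance. Straight paths are
used in this way by Wise~\cite{Wise04} and, for positive angles, by
Drakengren~\cite[Section~3]{Drakengren24}. We include a proof because some of
our angles are zero.

The use of exterior dihedral angles is also old. It underlies the
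combinatorial area of Casson and Lackenby~\cite{Lackenby00a, Lackenby00b},
which Hodgson, Rubinstein, Segerman, and Tillmann~\cite{HRST15} use to prove
that the edges of $\calT$ are essential. Compare also Wise's angled
spines~\cite{Wise04}. What this note adds is the observation that, once the
spine is cut into squares, vertical and normal loops are straight.

\section{Background}

Our definitions are those of~\cite{SS20}. Let $M$ be a compact connected
three-manifold with boundary. An \emph{ideal triangulation} $\calT$ of $M$
consists of finitely many \emph{model tetrahedra}, with their \emph{model
faces} glued in pairs, such that deleting a small open neighbourhood of the
vertices $\calT^{(0)}$ from the quotient $|\calT|$ leaves $M$. Since
$|\calT| - \calT^{(0)}$ deformation retracts to $M$, we may perform
homotopies in this larger space.

The triangulation is \emph{taut} if each model edge $e$ is given a dihedral
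angle $\theta(e) \in \{0, \pi\}$ so that
\begin{itemize}
\item the three angles at each model vertex add up to $\pi$, and
\item the angles around each edge of $\calT$ add up to $2\pi$.
\end{itemize}

By the first condition, a model tetrahedron has exactly two edges of angle
$\pi$, and these are disjoint. The remaining four form its \emph{equator}.
The equator splits the four model faces into two pairs, each pair sharing an
edge of angle $\pi$.

Call the germs of faces along an edge of $\calT$ its \emph{sheets}. By the
second condition, exactly two of the angles between consecutive sheets equal
$\pi$. These two angles split the sheets into two \emph{sides}. The
\emph{branched surface} $\calB$ is the two-skeleton of $\calT$, smoothed
according to the angles. Thus a smooth curve in $\calB$ that crosses an edge
transversely arrives on one side and leaves on the other.

\begin{definition}
A smooth loop in $M$ is \emph{vertical} if it meets $\calB$, does so
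transversely (so away from the edges), and each of its arcs in a model
tetrahedron joins two model faces separated by the equator.
\end{definition}

\begin{definition}
A smooth loop immersed in $\calB$ is \emph{normal} if it meets the edges,
does so transversely, and each of its arcs in a model face joins two
different model edges of that face.
\end{definition}

\section{Combinatorics of disk diagrams}

A \emph{square complex} $X$ is a two-dimensional cell complex whose two-cells
are squares, each attached along a closed path of four one-cells. We call the
one-cells \emph{segments}, to distinguish them from the edges of $\calT$. A
\emph{combinatorial loop} is a closed path made of one or more segments. The
\emph{link} $\Lk(x)$ of a vertex $x$ is a graph. Its vertices are the ends of
segments at $x$, which we call \emph{directions}. Its edges are the corners
of squares at $x$.

Suppose that every corner is given a non-negative \emph{angle}. The
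\emph{length} of a path in a link is the sum of the angles of the corners it
traverses.

\begin{definition}
The complex $X$ is \emph{non-positively curved} if the four angles of each
square add up to $2\pi$, and every immersed loop in every link has length at
least $2\pi$.

Two directions at $x$ are \emph{opposite} if every path between them in
$\Lk(x)$ has length at least $\pi$. (In particular, they are distinct.) A
combinatorial loop is \emph{straight} if, each time it passes through a
vertex, it enters and leaves along opposite directions.
\end{definition}

We use the following standard form of van Kampen's lemma.
See~\cite[Section~2]{MW02} or~\cite[page~442]{Wise04}.

\begin{lemma}[van Kampen]
\label{Lem:vanKampen}
Let $\sigma$ be a null-homotopic combinatorial loop in a square complex $X$.
Then there are a finite contractible square complex
$D \subset \mathbb{R}^2$ and a map $\phi \colon D \to X$, taking open cells
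homeomorphically to open cells, with the following properties.
\begin{enumerate}
\item The boundary circuit of $D$ is sent to $\sigma$.
\item For each vertex $v$ of $D$, the induced map
$\Lk(v) \to \Lk(\phi(v))$ is an immersion. \qed
\end{enumerate}
\end{lemma}

The second property says that $D$ is \emph{reduced}: no two squares are
folded together across a common segment. Note that $D$ need not be
homeomorphic to a disk. Its boundary circuit, which runs once around the
outside of $D$, may visit a vertex several times.

\begin{proposition}
\label{Prop:Straight}
In a non-positively curved square complex, no straight loop is
null-homotopic.
\end{proposition}

\begin{proof}
Suppose that $\sigma$ is a null-homotopic straight loop, made of $n$
segments. Take $\phi \colon D \to X$ as in Lemma~\ref{Lem:vanKampen}, and
pull the angles back to $D$. Let $V$, $E$, and $F$ count the vertices,
segments, and squares of $D$. Each side of each segment faces either a square
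or the outside of $D$, so $2E = 4F + n$. Since $V - E + F = 1$, we have
\begin{equation}
\label{Eqn:Euler}
2V - n = 2F + 2.
\end{equation}

For a vertex $v$ of $D$, let $\alpha(v)$ be the sum of the angles at $v$, and
let $k(v)$ be the number of visits of the boundary circuit to $v$. The
segments at $v$ cut a small round neighbourhood of $v$ into sectors. Of
these, $k(v)$ lie outside of $D$ and the rest are corners of squares. We
claim that
\begin{equation}
\label{Eqn:Vertex}
\alpha(v) \geq (2 - k(v))\pi.
\end{equation}
\begin{itemize}
\item
If $k(v) = 0$ then $\Lk(v)$ is a circle. It immerses in $\Lk(\phi(v))$, so
$\alpha(v) \geq 2\pi$.
\item
If $k(v) = 1$ then $\Lk(v)$ is a path, possibly a single point. Its image
joins the directions along which $\sigma$ enters and leaves $\phi(v)$ at this
visit. These are opposite, so $\alpha(v) \geq \pi$.
\item
If $k(v) \geq 2$ then \eqref{Eqn:Vertex} holds because angles are
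non-negative.
\end{itemize}
The numbers $k(v)$ add up to $n$, and each square has total angle $2\pi$.
Summing \eqref{Eqn:Vertex} and applying \eqref{Eqn:Euler} gives
\[
2\pi F \;=\; \sum_v \alpha(v) \;\geq\; (2V - n)\pi \;=\; 2\pi F + 2\pi,
\]
which is false.
\end{proof}

\section{The dual square complex}

Let $\calT$ be a taut ideal triangulation of $M$. We write $\hat{c}$ for the
barycentre of a cell $c$, and also for its image in $|\calT|$.

Suppose that $e$ is an edge of a model tetrahedron $t$, and that $f$ and $f'$
are the model faces containing $e$. The triangles $\hat{e}\hat{f}\hat{t}$ and
$\hat{e}\hat{f}'\hat{t}$ together form a square. We give it the angle
$\theta(e)$ at $\hat{e}$, the angle $\pi - \theta(e)$ at $\hat{t}$, and the
angle $\pi/2$ at each of $\hat{f}$ and $\hat{f}'$. See
Figure~\ref{Fig:Links}. These squares, over all model edges, fit together to
form a square complex $X \subset M$.

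Each simplex of the barycentric subdivision of a model tetrahedron is a cone
from a model vertex to one of the triangles above. Pushing away from the cone
points deformation retracts $|\calT| - \calT^{(0)}$ to $X$. Hence the
inclusion of $X$ into $M$ is a homotopy equivalence.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[font=\small, dot/.style={circle, fill, inner sep=1.4pt}]
\draw (0,-1.3) node[below]{$\hat{e}$} -- (1.3,0) node[right]{$\hat{f}'$}
   -- (0,1.3) node[above]{$\hat{t}$} -- (-1.3,0) node[left]{$\hat{f}$}
   -- cycle;
\node at (0,-0.9) {$\theta$};
\node at (0,0.6) {$\pi-\theta$};
\node at (-0.85,0) {$\frac{\pi}{2}$};
\node at (0.85,0) {$\frac{\pi}{2}$};
\begin{scope}[xshift=3.6cm]
  \draw (0,0) circle (1);
  \foreach \a in {-35,0,35,160,200} {\node[dot] at (\a:1) {};}
  \foreach \a in {90,270} {\node at (\a:1.25) {$\pi$};}
  \foreach \a in {-17,17,180} {\node at (\a:1.22) {$0$};}
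\end{scope}
\begin{scope}[xshift=6.7cm]
  \foreach \x in {-1,0,1}
    {\draw (0,1) -- (\x,0) -- (0,-1); \node[dot] at (\x,0) {};}
  \node[dot] at (0,1) {};
  \node[dot] at (0,-1) {};
\end{scope}
\begin{scope}[xshift=9.4cm]
  \draw (-0.9,0.9) -- (-0.9,-0.9) -- (0.9,0.9) -- (0.9,-0.9) -- cycle;
  \draw[dashed] (-0.9,0.9) -- node[above]{$0$} (0.9,0.9);
  \draw[dashed] (-0.9,-0.9) -- node[below]{$0$} (0.9,-0.9);
  \foreach \x in {-0.9,0.9}
    {\node[dot] at (\x,0.9) {}; \node[dot] at (\x,-0.9) {};}
\end{scope}
\end{tikzpicture}
\caption{A square of $X$, followed by the links of $\hat{e}$, $\hat{f}$, and
$\hat{t}$. Unlabelled corners have angle $\pi/2$ in $\Lk(\hat{f})$ and angle
$\pi$ in $\Lk(\hat{t})$.}
\label{Fig:Links}
\end{figure}

\begin{lemma}
\label{Lem:Links}
The complex $X$ is non-positively curved. Moreover, the following pairs of
directions are opposite.
\begin{enumerate}
\item
\label{Itm:Edge}
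At the barycentre of an edge: two directions lying in sheets on different
sides of the edge.
\item
\label{Itm:Face}
At the barycentre of a face: the two directions transverse to the face, or
any two of the three directions lying in the face.
\item
\label{Itm:Tet}
At the barycentre of a tetrahedron: two directions pointing at model faces
separated by the equator.
\end{enumerate}
\end{lemma}

\begin{proof}
The angles of each square add up to $2\pi$ by construction. It remains to
inspect the three kinds of link.
\begin{enumerate}
\item
The link of $\hat{e}$ is a circle, with a direction for each sheet at $e$.
Its angles are the dihedral angles around $e$. An immersed loop covers the
circle, so has length at least $2\pi$. A path from one side of $e$ to the
other traverses one of the two corners of angle $\pi$.
\item
The link of $\hat{f}$ is the complete bipartite graph $K_{2,3}$, joining the
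two transverse directions to the three directions in $f$. All angles are
$\pi/2$. An immersed loop traverses at least four corners. A path between
distinct directions of the same kind traverses at least two.
\item
The link of $\hat{t}$ is the complete graph $K_4$, with a direction for each
model face and a corner for each model edge. The equator splits the
directions into two pairs. The corner within each pair has angle zero, and
the four corners between the pairs have angle $\pi$. So a path from one pair
to the other has length at least $\pi$. An immersed loop cannot stay within a
single corner. Thus it goes from one pair to the other and back, and has
length at least $2\pi$. \qedhere
\end{enumerate}
\end{proof}

\section{Proof of the main result}

As before, $\calT$ is a taut ideal triangulation of $M$, with branched
surface $\calB$ and dual square complex $X$. By
Proposition~\ref{Prop:Straight} and Lemma~\ref{Lem:Links}, a straight loop is
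essential in $X$, and therefore in $M$. So in each theorem it suffices to
homotope the given loop to a straight one.

\begin{theorem}
\label{Thm:Vertical}
No loop that is vertical with respect to $\calB$ is null-homotopic in $M$.
\end{theorem}

\begin{proof}
Let $\delta$ be a vertical loop. Slide each point where $\delta$ crosses a
face to the barycentre of that face. A model tetrahedron minus its vertices
is convex. So we may homotope each arc of $\delta$, running through $t$ from
$f$ to $f'$, to the path $\hat{f}\,\hat{t}\,\hat{f}'$. The result is a
combinatorial loop in $X$. It is straight at the barycentres of faces by
Lemma~\ref{Lem:Links}\eqref{Itm:Face}, as $\delta$ is transverse to $\calB$.
It is straight at the barycentres of tetrahedra by
Lemma~\ref{Lem:Links}\eqref{Itm:Tet}, as the equator separates $f$ from $f'$.
\end{proof}

\begin{theorem}
\label{Thm:Normal}
No loop that is normal with respect to $\calB$ is null-homotopic in $M$.
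\end{theorem}

\begin{proof}
Let $\gamma$ be a normal loop. Slide each point where $\gamma$ crosses an
edge to the barycentre of that edge. A model face minus its vertices is
convex. So we may homotope each arc of $\gamma$, running through $f$ from $e$
to $e'$, to the path $\hat{e}\,\hat{f}\,\hat{e}'$. The result is a
combinatorial loop in $X$. It is straight at the barycentres of faces by
Lemma~\ref{Lem:Links}\eqref{Itm:Face}, as $e$ and $e'$ are different model
edges of $f$. It is straight at the barycentres of edges by
Lemma~\ref{Lem:Links}\eqref{Itm:Edge}, as the smooth loop $\gamma$ crosses
each edge from one side to the other.
\end{proof}

\begin{remark}
Positive powers of a straight loop are straight, so vertical and normal loops
have infinite order in $\pi_1(M)$. Also, the count in
Proposition~\ref{Prop:Straight} has $2\pi$ to spare, while a single failure
of straightness weakens \eqref{Eqn:Vertex} at only one vertex, and by at most
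$\pi$. So a path in the universal cover of $X$ that is straight at its
interior vertices never returns to a vertex. In particular, a lift of a
normal loop to the universal cover of $M$ crosses each edge, and each face,
at most once.
\end{remark}

\end{document}
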